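\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eu}{\mathrm{E}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{center}
{\bf \Large Internal Lagrangians and the global existence\\[0.5ex] of action principles}
\end{center}
\begin{center}
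Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.0ex}

\noindent
\textbf{\Large Abstract}\\[1.0ex]
A necessary and sufficient condition is obtained for a regular smooth system of differential equations to be globally isomorphic to an Euler--Lagrange system. Auxiliary fields and gauge symmetries are allowed. The system must possess a nondegenerate internal Lagrangian whose class in a Witt group of $\cC$-differential operators is zero. This class is shown to vanish for systems that have a Cauchy problem with respect to a global time. It does not vanish in general: systems are constructed that have a global nondegenerate internal Lagrangian and local actions, but no global action. This can happen even if their de Rham cohomology is trivial.

\section{Introduction}\label{Intr}

An action is tied to a choice of fields, while the equations it produces can be rewritten in many ways. The invariant form of the inverse problem of the calculus of variations therefore asks whether a given system is \emph{isomorphic} to an Euler--Lagrange system, possibly one with more fields~\cite{GriGri}. The auxiliary field of Fierz and Pauli~\cite{FP} is the classical instance.

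\textit{Throughout the paper, an action is required to reproduce the system itself, and not merely some of its differential consequences.}

For ordinary differential equations in normal form, Henneaux~\cite{Hen} showed that an action is provided by a conserved symplectic form. For partial differential equations, Bridges, Hydon and Lawson~\cite{BHL} and Khavkine~\cite{Khavk} showed that a presymplectic current yields a Lagrangian whose equations follow from the system. Khavkine left open what should replace the nondegeneracy of the symplectic form. Grigoriev's intrinsic action~\cite{Grig} gives all the equations in many cases, but not for massive spin two~\cite{GriGri}. Equivalence with the original system is usually imposed as a separate completeness condition (see, e.g.,~\cite{DGM}). Druzhkov~\cite{Dru} encoded a Lagrangian in an intrinsic cohomology class, the internal Lagrangian, and proved that every such class comes from some Lagrangian on jets. He explicitly put aside the problem of recognizing the classes that come from an action for the whole system.

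The global theory is classical when the form of the equations is fixed. A locally variational source form then has a global Lagrangian iff a de Rham class of degree $n+1$ vanishes~\cite{AD,Tak}. In the invariant problem, a global internal Lagrangian already takes care of that class. This leads to the following question. \textit{Which internal Lagrangians come from a global action, and is this a local property?}

We answer both parts for regular smooth systems of any order, with no assumption of analyticity or genericity. An internal Lagrangian $\cL$ comes from an action iff its presymplectic structure is nondegenerate and a class $w(\cL)$ in an abelian group $W(\cE)$ vanishes (Theorem~\ref{main}). If the system has a Cauchy problem with respect to a global time, then $W$ contributes no obstruction (Theorem~\ref{time}). This is a global field-theoretic version of Henneaux's theorem, and it covers gauge systems. In general the property is \emph{not} local (Theorem~\ref{nonvar}). For example, the equation
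\begin{equation}\label{scalar}
(u_{xy}-u)\cos s+u_{xx}\sin s=0,\qquad s\in\R/\pi\mathbb{Z},
\end{equation}
has a global nondegenerate internal Lagrangian that locally comes from actions. Yet it has no global action, whatever auxiliary fields are introduced. There are similar examples with trivial de Rham cohomology.

Several of our tools come from other subjects. The group $W(\cE)$ is a version of Wall's odd surgery group, and Section~\ref{Witt} adapts the calculus of formations~\cite{Wall,Ran} to gauge systems. Related obstructions to symmetric resolutions occur in~\cite{EPW}. The closest finite-dimensional result is the Darboux theorem of~\cite{BBJ}, which is local. Lemma~\ref{nak} is in the spirit of Ritt's low power theorem~\cite{Ritt}. The proof of Theorem~\ref{time} uses the Hamiltonian form of an action in the way Quillen used a finite projection in~\cite[\S7]{Qui}.

The paper is organized as follows. Section~\ref{Def} fixes notations. In section~\ref{Forms} we treat a presymplectic structure as a form on the module of Cartan forms and define nondegeneracy. The obstruction is constructed in section~\ref{Witt}, and its completeness is proved in section~\ref{Act}. Section~\ref{Time} deals with systems that have a global time. In section~\ref{Non} we construct systems without a global action. Section~\ref{Dis} contains examples and open questions.

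\section{Basic notations and definitions}\label{Def}

We mostly follow the notations of~\cite{Dru,VinKr}.

\subsection{Differential equations}

Let $\pi$ be a vector bundle over an oriented $n$-manifold $M$ with a volume form $\vol$. Functions and forms on $J^\infty(\pi)$ have finite order. Everything below may be restricted to the part of $J^\infty(\pi)$ lying over an open subset of some $J^k(\pi)$.

Let $\cE\subset J^\infty(\pi)$ be the infinite prolongation of a system $F=0$, and let $I$ be the ideal of functions vanishing on $\cE$. Put $\cF=\cF(\pi)/I$ and $\Lambda^*(\cE)=\Lambda^*(\pi)/(I,dI)$. After embedding the bundles into trivial ones, we may assume that there are scalar unknowns $u^1,\ldots,u^m$ and scalar equations $F^1,\ldots,F^r$. An ideal is \emph{differential} if it is stable under total derivatives.

\begin{definition}
The system $\cE$ is \emph{regular} if $I$ is the differential ideal generated by $F$ and, for all large $k$, the image $\cE_k$ of $\cE$ in $J^k(\pi)$ is a closed submanifold.
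\end{definition}

\textit{The system $\cE$ is always assumed to be regular. Its de Rham cohomology is arbitrary.} We use two consequences of regularity.

(R1) If $f\in I$ and the linearization of $f$ vanishes on $\cE$, then $f\in I^2$. Indeed, $f$ and $df$ vanish at the points of some $\cE_k$, and Hadamard's lemma applies in a tubular neighborhood.

(R2) The $\cF$-module $\cC\Lambda^1(\cE)$ of Cartan $1$-forms is flat. Indeed, it is a direct summand of $\Lambda^1(\cE)$, which is the direct limit of the projective modules $\cF\otimes\Lambda^1(\cE_k)$.

\subsection{Internal Lagrangians}

An \emph{internal Lagrangian} of $\cE$ is an element of
$$
\frac{\{l\in\Lambda^n(\cE)\colon\ dl\in\cC^2\Lambda^{n+1}(\cE)\}}{\cC^2\Lambda^n(\cE)+d\Lambda^{n-1}(\cE)}\,.
$$
Its presymplectic structure is the class of $dl$ in the term $E_1^{2,\,n-1}(\cE)$ of the $\cC$-spectral sequence.

Let $L$ be a Lagrangian, i.e., a horizontal $n$-form on $J^\infty(\pi)$, and let $\Eu(L)$ be its variational derivative. Integration by parts gives a Cartan form $\omega_L$ such that
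\begin{equation}\label{noe}
d(L+\omega_L)=\Eu(L)_i\,\theta^i\wedge\vol+\Omega,\qquad \Omega\in\cC^2\Lambda^{n+1}(\pi),
\end{equation}
where $\theta^i=d_vu^i$. If $\Eu(L)$ vanishes on $\cE$, then $(L+\omega_L)|_\cE$ defines an internal Lagrangian, which is said to be \emph{produced} by $L$. Every internal Lagrangian is produced by some $L$~\cite[Theorem~1]{Dru}; the proof given there makes no use of de Rham cohomology.

\begin{definition}\label{real}
An internal Lagrangian $\cL$ is \emph{realizable} if there exist a system $\cE'\subset J^\infty(\pi')$, an isomorphism $\cE\cong\cE'$ over $M$ preserving the Cartan distributions, and a Lagrangian $L'$ on $J^\infty(\pi')$ such that\\
1) the ideal of $\cE'$ is the differential ideal generated by $\Eu(L')$;\\
2) $L'$ produces $\cL$.\\
The system $\cE$ is \emph{variational} if it has a realizable internal Lagrangian.
\end{definition}

\begin{remark}
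Condition 1) cannot be weakened to an equality of sets. For an arbitrary $F$, the extremals of $\big(z\sum_a(F^a)^2+z^3/3\big)\vol$ are exactly the solutions of $F=0$, $z=0$.
\end{remark}

\subsection{Modules over $\cC$-differential operators}

Let $\cD$ be the ring of scalar $\cC$-differential operators on $\cE$, with the involution $*$ given by the formal adjoint. Modules are right $\cD$-modules unless stated otherwise. The involution turns a module $N$ into a left module $\overline N$, and turns $\Hom_\cD(N,\cD)$ into a right module $N^*$.

A module is \emph{induced} if it has the form $V_0\otimes_\cF\cD$, where $V_0$ is the module of sections of a vector bundle over $\cE$. Homomorphisms of induced modules are $\cC$-differential operators between the bundles, and dual homomorphisms are adjoint operators. A module $Q$ is \emph{admissible} if $Q\oplus V$ is free of finite rank for some induced $V$. Induced modules are admissible, and admissible modules are projective.

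For a homomorphism $\ell\colon K\to P$ of admissible modules put
$$
\cM(\ell)=\coker(\ell^*\colon P^*\to K^*).
$$
A \emph{presentation} of a module is an isomorphism with some $\cM(\ell)$. We define the module $\cM$ by $\overline{\cM}=\cC\Lambda^1(\cE)$. It is intrinsic, and the linearization $\ell_F\colon\cD^m\to\cD^r$ is a presentation of it. For any presentation, $\ker\ell=\cM(\ell)^*$ is the module of gauge symmetries of the linear system, and $\ker\ell^*$ is the module of its Noether identities.

\section{Presymplectic structures as forms}\label{Forms}

For a module $N=\cM(\ell)$ put $T(N)=\Tor_1^\cD(N,\overline N)$. Tensoring $N$ with the inclusion $\overline{\im\ell^*}\subset\overline{K^*}$ gives
\begin{equation}\label{tor}
T(N)=\frac{\{H\colon K\to K^*\mid H=A\ell=\ell^*A'\ \text{for some }A,A'\}}{\{\ell^*B\ell\mid B\colon P\to P^*\}}\,.
\end{equation}
Any homomorphism $\cM(\ell')\to\cM(\ell)$ is induced by $f^*$ for some $f\colon K\to K'$ such that $\ell'f=f_1\ell$. It sends the class $[H']$ to $[f^*H'f]$.

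A \emph{form} on $N$ is an element $\omega\in T(N)$ with a self-adjoint representative. We call $(N,\omega)$ a \emph{pair}. If two self-adjoint representatives differ by $\ell^*B\ell$, then $B$ can be replaced by its self-adjoint part.

\begin{lemma}\label{hess}
An internal Lagrangian $\cL$ intrinsically determines a form $\omega_\cL$ on $\cM$. If $L$ produces $\cL$, then $\omega_\cL$ is represented, in the presentation $\ell_F$, by the linearization $H$ of $\Eu(L)$ on $\cE$.
\end{lemma}

\begin{proof}
For a left module $N$, consider the complex
$$
C(N)=\Lambda^\bullet_h\otimes_\cF\cC\Lambda^1(\cE)\otimes_\cF N
$$
with the horizontal differential. By (R2), it is exact in $N$. The order filtration reduces $C(\cD)$ to a Koszul complex, so its only cohomology is $\cM$, in degree $n$. Hence $H^{n-1}C(N)=\Tor_1^\cD(\cM,N)$. The polarization $\alpha\wedge\beta\mapsto\alpha\otimes\beta-\beta\otimes\alpha$ now maps $E_1^{2,\,n-1}(\cE)$ to $T(\cM)$. Let $\omega_\cL$ be the image of the presymplectic structure of $\cL$.

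Let $\Omega_2$ be the component of $\Omega$ in~\eqref{noe} with exactly two Cartan factors. Applying $d$ to~\eqref{noe}, we get
$$
d_h\Omega_2=-d_v\Eu(L)_i\wedge\theta^i\wedge\vol .
$$
Restrict the coefficients to $\cE$, polarize, and project the first factor to $\cC\Lambda^1(\cE)$, where $d_v\Eu(L)_i=0$. Then $\Omega_2$ becomes a lift of $\omega_\cL$ to $C(\overline{K^*})$, and its differential is $\pm\,\vol\otimes\theta^i\otimes d_v\Eu(L)_i$. This computes the connecting homomorphism that gives~\eqref{tor}. Thus $\omega_\cL=[H]$, once a universal sign is absorbed in the definition. The operator $H$ is self-adjoint by the Helmholtz conditions.
\end{proof}

Here $\Eu(L)=A(F)$ for some operator $A$, and so $H=A\ell_F$. In general, if $A\colon P\to K^*$ and $A\ell$ is self-adjoint, then $A\ell=\ell^*A^*$. Therefore $A$ induces a homomorphism
$$
A^\sharp\colon\coker\ell\to\coker\ell^*.
$$

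\begin{definition}
Let $A\ell$ be self-adjoint. We call $(\ell,A)$ a \emph{formation} if $A^\sharp$ is bijective. It \emph{represents} the pair $(\cM(\ell),[A\ell])$. A pair is \emph{nondegenerate} if it is represented by some formation. A pair is \emph{Hessian} if it is isomorphic to $(\cM(h),[h])$ for a self-adjoint $h\colon Q\to Q^*$ with $Q$ admissible. An internal Lagrangian $\cL$ is nondegenerate if $(\cM,\omega_\cL)$ is.
\end{definition}

So nondegeneracy means that $A^*$ identifies the linearized system with its adjoint. Proposition~\ref{test} below shows how to check it in any given presentation. A Hessian pair is represented by the formation $(h,1)$. By adding to $h$ a fibre metric on an induced module, we can always make $Q$ free.

\begin{lemma}\label{exact}
Let $A\ell$ be self-adjoint. Then $(\ell,A)$ is a formation iff the sequence
\begin{equation}\label{seq}
0\to K\xrightarrow{\ i\ }P\oplus P^*\xrightarrow{\ j\ }K^*\to0,\qquad i=\binom{\ell}{A^*},\quad j=(A,\,-\ell^*),
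\end{equation}
is exact (and hence split).
\end{lemma}

\begin{proof}
Exactness clearly implies that $A^\sharp$ is bijective. Conversely, let $A^\sharp$ be bijective. Then $j$ is a split surjection. With respect to the standard skew-Hermitian form on $P\oplus P^*$, the map $j$ is adjoint to $i$. So $i$ is a split injection and $\ker j=(\im i)^\perp$.

Injectivity of $A^\sharp$ gives $\ker j=\im i+(\ker j\cap P^*)$. These two summands are isotropic and orthogonal to each other. Therefore $\ker j\subset(\ker j)^\perp=\im i$.
\end{proof}

In particular, for a formation, $A^*$ maps $\ker\ell$ bijectively onto $\ker\ell^*$. Also, if $B\colon P\to P^*$ and $S\colon P^*\to P$ are self-adjoint, then
$$
(\ell,\ A+\ell^*B)\qquad\text{and}\qquad(\ell+SA^*,\ A)
$$
are again formations, since~\eqref{seq} changes by a triangular automorphism of $P\oplus P^*$. The first one represents the same pair as $(\ell,A)$. So does the \emph{stabilization} $(\ell\oplus1,\,A\oplus0)$.

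\section{The obstruction}\label{Witt}

The next lemma produces the auxiliary fields.

\begin{lemma}\label{aux}
Let $(\cM(\ell),[H])$ be a Hessian pair, where $\ell\colon K\to P$ and $H=H^*$. There exist an admissible module $Y$ (free if $K$ is free), a self-adjoint operator $B$ and an operator $U$ such that
$$
\tilde\ell=U\tilde H,\qquad\text{where}\quad\tilde\ell=\ell\oplus1_Y,\quad\tilde H=(H\oplus0)+\tilde\ell^*B\tilde\ell .
$$
If $H=A\ell$ and $(\ell,A)$ is a formation, then $\tilde A=(A\oplus0)+\tilde\ell^*B$ is invertible.
\end{lemma}

\begin{proof}
Take an isomorphism with $(\cM(h),[h])$, where $h\colon Q\to Q^*$ and $Q$ is free. It gives operators $f\colon K\to Q$ and $g\colon Q\to K$ such that
\begin{gather*}
hf=f_1\ell,\qquad \ell g=g_1h,\qquad 1-gf=T_1\ell,\qquad 1-fg=T_2h,\\
H=f^*hf+\ell^*B_0\ell,\qquad B_0=B_0^*.
\end{gather*}
Put $Y=Q\oplus K^*$ and
$$
B=\begin{pmatrix}-B_0&f_1^*&T_1^*\\ f_1&h&-g^*\\ T_1&-g&0\end{pmatrix},\quad\text{so that}\quad
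\tilde H=\begin{pmatrix}f^*hf&f^*h&1-f^*g^*\\ hf&h&-g^*\\ 1-gf&-g&0\end{pmatrix}.
$$
Let $(r_1,r_2,r_3)=\tilde H(u,v,\lambda)$ and $q=v+fu$. Then
$$
\lambda=r_1-f^*r_2,\qquad hq=r_2+g^*\lambda,\qquad \ell u=\ell r_3+g_1hq,\qquad v=T_2hq-fr_3 .
$$
These formulas define $U$.

In the last assertion, $(\tilde\ell,\tilde A)$ is a formation and $\tilde\ell=U\tilde\ell^*\tilde A^*$. Hence the split injection $i$ of~\eqref{seq} factors through $\tilde A^*$. So $\tilde A^*$ is a split injection and $\tilde A$ is surjective. If $\tilde Ap=0$, then $(p,0)=(\tilde\ell k,\tilde A^*k)$ for some $k$. This forces $k=0$, and so $p=0$.
\end{proof}

\begin{lemma}\label{move}
Let $(\ell,A)$ be a formation, $S=S^*$ and $\ell'=\ell+SA^*$. Then $(\ell,A)$ represents a Hessian pair iff $(\ell',A)$ does.
\end{lemma}

\begin{proof}
By symmetry, assume that $(\ell',A)$ does. Stabilize, replacing $S$ by $S\oplus0$. By Lemma~\ref{aux}, we may then assume that $A_1=A+\ell'^*B$ is invertible for some $B=B^*$. Consider the self-adjoint operator $h$ on $K\oplus P^*\oplus P$ and the operator $f$ given by
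$$
h=\begin{pmatrix}A_1\ell'&0&-A_1\\ 0&-S&1\\ -A_1^*&1&B\end{pmatrix},\qquad f=\begin{pmatrix}1\\ A^*\\ \ell'\end{pmatrix}.
$$
The value of $h$ on $fu+(0,q,p)$ is
$$
(-A_1p,\ \ \ell u-Sq+p,\ \ q+Bp).
$$
Since $A_1$ is invertible, this system is equivalent to $p=0$, $q=0$, $\ell u=0$. So $f^*$ induces an isomorphism $\cM(h)\to\cM(\ell)$. The same formula gives $f^*hf=A\ell$.
\end{proof}

Isomorphism classes of nondegenerate pairs form a commutative monoid under direct sums. Let $W(\cE)$ be its quotient by the submonoid of Hessian pairs: two pairs are identified if they become isomorphic after adding Hessian pairs.

\begin{proposition}\label{group}
The monoid $W(\cE)$ is a group. The class of a nondegenerate pair is zero iff the pair is Hessian.
\end{proposition}

\begin{proof}
Let $(\ell,A)$ represent $(N,\omega)$, and put $H=A\ell$. A constant change of variables transforms $H\oplus(-H)$ into
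$$
\begin{pmatrix}0&H\\ H&0\end{pmatrix}=f^*hf,\qquad h=\begin{pmatrix}0&\ell^*\\ \ell&0\end{pmatrix},\quad f=1\oplus A^*.
$$
Here $f^*$ induces the isomorphism $1\oplus A^\sharp\colon\cM(h)\to N\oplus N$. Thus $(N,-\omega)$ is inverse to $(N,\omega)$.

Suppose that the class of $(N,\omega)$ is zero. Then $(\ell\oplus h,\,A\oplus1)$ represents a Hessian pair for some self-adjoint matrix $h$. Apply Lemma~\ref{move} with $S=0\oplus(1-h)$. It shows that $(\ell\oplus1,\,A\oplus1)$ represents a Hessian pair, and this pair is $(N,\omega)$.
\end{proof}

\begin{definition}
The \emph{obstruction} $w(\cL)\in W(\cE)$ of a nondegenerate internal Lagrangian $\cL$ is the class of $(\cM,\omega_\cL)$.
\end{definition}

We shall also need gauge fixing by Lagrange multipliers. Let $V$ be an admissible module and $\kappa\colon V^*\to N$ an injective homomorphism. It selects expressions in the fields that can be prescribed freely. Put
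\begin{equation}\label{N01}
N_0=\coker\kappa,\qquad N_1=\coker(\kappa^*\colon N^*\to V).
\end{equation}
The module $N_0$ describes the system with these expressions set to zero. The module $N_1$ is the cokernel of the Faddeev--Popov operator.

\begin{lemma}\label{gauge}
Let $(N,\omega)$ be nondegenerate. There exist a nondegenerate pair $(N',\omega')$ and an exact sequence $0\to N_1\to N'\to N_0\to0$ such that\\
1) $(N',\omega')$ is Hessian iff $(N,\omega)$ is;\\
2) $\omega'$ and $\omega$ have the same image in $T(N_0)$.
\end{lemma}

\begin{proof}
Let $(\ell,A)$ represent $(N,\omega)$. Since $A^\sharp$ is surjective, $\kappa$ is induced by $Ac$ for some $c\colon V^*\to P$. The formation $(\ell\oplus0,\,A\oplus1_V)$ represents the sum of $(N,\omega)$ and the Hessian pair $(V,0)$. Apply Lemma~\ref{move} to it with $S=\left(\begin{smallmatrix}0&c\\ c^*&0\end{smallmatrix}\right)$. We obtain a formation $(\ell',A\oplus1)$, where
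$$
\ell'^*=\begin{pmatrix}\ell^*&Ac\\ c^*&0\end{pmatrix}\colon P^*\oplus V^*\to K^*\oplus V .
$$
Let $(N',\omega')$ be the pair it represents. Then 1) follows from Lemma~\ref{move} and Proposition~\ref{group}.

The quotient of $N'$ by the image of $V$ is $N_0$, and $\omega'$ is mapped to $[A\ell]$. This gives 2). The kernel of $V\to N'$ consists of the elements $c^*q$ such that $\ell^*q+Acv=0$ for some $v$. As $\kappa$ is injective, $v=0$, and so $q$ ranges over $\ker\ell^*=A^*(\ker\ell)$. Thus the kernel is $c^*A^*(\ker\ell)=\im\kappa^*$.
\end{proof}

Call a homomorphism $N\to N'$ a \emph{stable isomorphism} if it is the corner of an isomorphism $N\oplus V_1\to N'\oplus V_2$ with admissible $V_1$, $V_2$ (cf.~\cite{AB}).

\begin{proposition}\label{test}
Let $\ell$ be any presentation of $N$, and let $A\ell$ be any self-adjoint representative of $\omega$. Then $(N,\omega)$ is nondegenerate iff $A^\sharp$ is a stable isomorphism. If $\ell$ and $\ell^*$ are injective, this means that $A^\sharp$ is bijective.
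\end{proposition}

\begin{proof}
Suppose that $A^\sharp$ is the corner of an isomorphism $\coker\ell\oplus V_1\to N\oplus V_2$. Lift it to an operator $A_1\colon P\oplus V_1\to K^*\oplus V_2$ with corner $A$. Put $\ell_1=\ell\oplus0\colon K\oplus V_2^*\to P\oplus V_1$. Then $(\ell_1,A_1)$ is a formation representing $(N,\omega)\oplus(V_2,0)$. Applied to the inclusion of $V_2$, Lemma~\ref{gauge} shows that $(N,\omega)$ is nondegenerate.

Conversely, let a formation $(\ell',A')$ represent $(N,\omega)$. After stabilizing both presentations, the two surjections $K^*\oplus K'^*\to N$ differ by an automorphism. So we may assume that $K=K'$, $\ell'=f\ell$ and $\ell=g\ell'$. Then $A=A'f+\ell^*B+Z$, where $Z\ell=0$. The automorphism
$$
(p,p')\mapsto\big(p-g(p'+fp),\ p'+fp\big)
$$
of $P\oplus P'$ induces an isomorphism $\coker\ell\oplus P'\to P\oplus\coker\ell'$. Its corner $\coker\ell\to\coker\ell'$ is induced by $f$. Hence $A'f$ induces a stable isomorphism. It differs from $A^\sharp$ by a map that factors through $K^*$. To account for this map, add $K^*$ to both sides and compose with two triangular automorphisms.

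If $\ell$ and $\ell^*$ are injective, neither cokernel has a nonzero homomorphism to a projective module. The isomorphism and its inverse are then triangular, so their corners are mutually inverse.
\end{proof}

\section{Actions from internal Lagrangians}\label{Act}

Lemma~\ref{aux} recovers the equations only up to terms quadratic in $F$. Such terms may contain higher derivatives and may create extra solutions. The following lemma allows us to remove these solutions.

\begin{lemma}\label{nak}
Let $I$ be the differential ideal generated by $F^1,\ldots,F^r$. Let $J\subset I$ be a differential ideal such that $F^a\in J+I^2$ for all $a$. Then there is a function $\varphi\in1+I$ such that $\varphi F^a\in J$ for all $a$.
\end{lemma}

\begin{proof}
Choose finitely many vector fields that span $TM$, and lift them to total derivatives. Let $I_k$ be the ideal generated by the derivatives of the $F^a$ of order at most $k$ along these fields. It is finitely generated. For some $s$ we have $I_0\subset J+I_s^2$. By the Leibniz rule,
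$$
I_{2s}\subset J+\sum_{a+b\leqslant4s}I_aI_b\subset J+I\cdot I_{2s},
$$
since in each term one of $a,b$ is at most $2s$. Now apply Nakayama's lemma to the finitely generated module $(I_{2s}+J)/J$.
\end{proof}

\begin{theorem}\label{main}
For an internal Lagrangian $\cL$ of a regular system $\cE$, the following conditions are equivalent:\\
1) $\cL$ is realizable;\\
2) the pair $(\cM,\omega_\cL)$ is Hessian;\\
3) $\cL$ is nondegenerate and $w(\cL)=0$.\\
If they hold and $L$ is any Lagrangian producing $\cL$, then one can add finitely many scalar fields $v$ and find a Lagrangian $L'$ with the following properties. The differential ideal generated by $\Eu(L')$ is the ideal $I'$ of the system $F=0$, $v=0$, and $L'-L\in I'^2\,\vol$.
\end{theorem}

\begin{proof}
Conditions 2) and 3) are equivalent by Proposition~\ref{group}.

Suppose that 1) holds. The linearization $h$ of $\Eu(L')$ is a presentation of $\cM$. The proof of Lemma~\ref{hess} applies to $\cE'$, since (R2) is intrinsic. It shows that $h$ also represents $\omega_\cL$. This gives 2).

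Suppose that 2) holds. Let $H$ be the linearization of $\Eu(L)$ on $\cE$, and apply Lemma~\ref{aux} to $\ell_F$ and $H$. The module $Y$ is free. Introduce fields $y$ corresponding to its basis, put $\tilde F=(F,y)$, and let $\tilde I$ be the differential ideal generated by $\tilde F$. The system $\tilde F=0$ is regular and is identified with $\cE$. Its linearization is $\tilde\ell$.

Extend the coefficients of the matrices $B$ and $U$ from $\cE$ to jets, keeping $B$ self-adjoint. Put
$$
\tilde L=L+\tfrac12\,\langle\tilde F,B\tilde F\rangle\,\vol .
$$
Varying the coefficients of $B$ produces only terms from $\tilde I^2$. Hence
$$
\Eu(\tilde L)\equiv\Eu(L)+\ell_{\tilde F}^*B\tilde F\pmod{\tilde I^2}.
$$
So the differential ideal $J$ generated by $\Eu(\tilde L)$ lies in $\tilde I$, and the linearization of $\Eu(\tilde L)$ on $\cE$ is $\tilde H$. The components of $\tilde F-U(\Eu(\tilde L))$ lie in $\tilde I$ and have the linearization $\tilde\ell-U\tilde H=0$. By (R1), they lie in $\tilde I^2$. Lemma~\ref{nak} now gives $\varphi\in1+\tilde I$ such that $\varphi\tilde F\subset J$.

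Introduce two more fields $z,\mu$, put $v=(y,z,\mu)$, and define
$$
L'=\tilde L+\mu\,\big((1+z)\varphi-1\big)\,\vol .
$$
Then $L'-L\in I'^2\,\vol$. So the differential ideal $J'$ generated by $\Eu(L')$ lies in $I'$.

Conversely, the variations with respect to $\mu$ and $z$ show that $J'$ contains $(1+z)\varphi-1$ and $\mu\varphi$. Thus $\varphi$ is invertible modulo $J'$, and $\mu\in J'$. The remaining variations then give $J\subset J'$. Hence $\varphi\tilde F\subset J'$, and so $\tilde I\subset J'$. Finally, $\varphi\equiv1$ modulo $J'$, whence $z\in J'$. Therefore $J'=I'$.

For a Lagrangian from $I'^2\,\vol$, integration by parts gives a Cartan form in~\eqref{noe} with coefficients in $I'$. So $L'$ and $L$ produce the same internal Lagrangian.
\end{proof}

\section{Systems with a global time}\label{Time}

Let $t$ be a function on $M$ without critical points. Let $\cA\subset\cD$ be the subring generated by $\cF$ and by the total derivatives along vector fields tangent to the level sets of $t$. Choose a total derivative that takes the value $1$ on $t$, and let $\tau$ be its skew-adjoint part. Then
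$$
\tau^*=-\tau,\qquad[\tau,\cA]\subset\cA,\qquad\cD=\bigoplus_{k\geqslant0}\tau^k\cA .
$$
In this section, ``degree'' means degree in $\tau$. We call a $\cD$-module \emph{$t$-finite} if, as an $\cA$-module, it has a finite resolution by modules of the form $V_0\otimes_\cF\cA$, where each $V_0$ is the module of sections of a vector bundle. In other words, it is described by finitely many Cauchy data, subject to constraints with a finite compatibility complex.

\begin{definition}
The system $\cE$ \emph{has a Cauchy problem with respect to $t$} if there is an injective homomorphism $\kappa\colon V^*\to\cM$, with $V$ admissible, such that both modules~\eqref{N01} are $t$-finite.
\end{definition}

This condition does not involve any Lagrangian, and it does not require well-posedness. It holds with $V=0$ whenever the principal symbol of the linearization is invertible at $dt$. In a gauge theory, $\kappa$ is a temporal gauge. For the Yang--Mills equations, for instance, it selects the time component of the potential. Then $N_0$ describes the Cauchy data subject to the Gauss law, and $N_1$ corresponds to the residual gauge parameters.

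\begin{theorem}\label{time}
Suppose that a regular system has a Cauchy problem with respect to some $t$. Then each of its nondegenerate internal Lagrangians is realizable. Thus such a system is variational iff it has a nondegenerate internal Lagrangian.
\end{theorem}

\begin{proof}
An extension of $t$-finite modules is $t$-finite. By Lemma~\ref{gauge} and Theorem~\ref{main}, it suffices to prove that a nondegenerate pair $(N,\omega)$ with $t$-finite $N$ is Hessian.

\emph{Step 1.} The image of a homomorphism $N\to\cD$ is a right ideal that is finitely generated over $\cA$. Its elements have bounded degree, so it is zero. Hence $\ker\ell=N^*=0$ for a formation $(\ell,A)$ representing the pair. By Lemma~\ref{exact}, $\ker\ell^*=0$ as well. So $N$ has a projective resolution of length one over $\cD$.

\emph{Step 2.} We show that $N$ is projective over $\cA$. Put $Q=N\otimes_\cA\cD$, and consider the exact sequence
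$$
0\to Q\xrightarrow{\ \partial\ }Q\to N\to0,\qquad\partial(x\otimes\Delta)=x\otimes\tau\Delta-x\tau\otimes\Delta .
$$
Let $V_\bullet\to N$ be a resolution as in the definition of $t$-finiteness, and put $E^i=\Ext^i_\cA(N,\cA)$. Then $\Ext^i_\cD(Q,\cD)=\bigoplus_k\tau^kE^i$.

By projectivity, the action of $\tau$ on $N$ lifts to an additive chain map of $V_\bullet$ that obeys the same Leibniz rule. The formula for $\partial$ then defines a lift of $\partial$ to $V_\bullet\otimes_\cA\cD$. It shows that on $\bigoplus_k\tau^kE^i$ the map $\partial$ raises the degree by one and preserves the leading coefficient. In particular, its image contains no nonzero element of degree zero.

For $i\geqslant1$ this map is surjective, because $\Ext^{i+1}_\cD(N,\cD)=0$ by Step~1. Hence $E^i=0$ for $i\geqslant1$. Starting from its last term, we see that the resolution $V_\bullet$ splits. Thus $N$ is projective over $\cA$, and $Q$ is admissible.

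\emph{Step 3.} Now $\ell=\partial^*\colon Q^*\to Q^*$ is a presentation of $N$. Both $\ell$ and $\ell^*$ have degree one and invertible leading coefficients, so they are injective. Let $A\ell$ be a self-adjoint representative of $\omega$. By Proposition~\ref{test}, $A^\sharp$ is bijective.

Division by $\partial$ gives $A=A_0+\ell^*B$, where $A_0$ has degree zero. We have
$$
A_0\ell-\ell^*A_0^*=\ell^*(B^*-B)\ell .
$$
The left-hand side has degree at most one, so $B=B^*$. Hence $h=A_0\ell$ is a self-adjoint representative of $\omega$.

As $\cA$-modules, $\coker\ell$ and $\coker\ell^*$ are identified with the degree zero parts of $Q^*$ and $Q$. Under this identification, $A_0$ is the $\cD$-linear extension of $A^\sharp$. So $A_0$ is invertible, and $h=\ell^*A_0^*$ has the same image as $\ell^*$. Thus $(N,\omega)=(\cM(h),[h])$.
\end{proof}

\section{Locally variational systems without an action}\label{Non}

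To exclude all actions, we need a topological invariant of vector bundles that survives invertible differential operators. The symbol of such an operator need not be invertible, or even of constant rank. We use the following facts about Weibel's homotopy $K$-theory $KH$.

(K1) There is a natural map $K_0\to KH_0$. For any ring $R$, the map $KH_*(R)\to KH_*(R[\nu])$ is bijective~\cite{Wei}.

(K2) For an automorphism $\sigma$ of a ring $R$, the sequence
$$
KH_0(R)\xrightarrow{\ 1-\sigma\ }KH_0(R)\to KH_0(R\rtimes_\sigma\mathbb Z)
$$
is exact~\cite[Theorems 7.4.1 and 8.2.1]{CT}.

(K3) For a compact space $Z$, the isomorphism $K_0(C(Z,\R))\cong KO^0(Z)$ factors through $KH_0(C(Z,\R))$. This follows by applying the comparison map from algebraic to topological $K$-theory~\cite{Ros} to polynomial functions on simplices.

\begin{lemma}\label{ktheory}
Let $M$ be an open subset of $\R^n$, or let $M=S^1\times\R^{n-1}$. Let $\mathrm{Diff}(M)$ be the ring of linear differential operators with smooth coefficients. If two real vector bundles over $M$ have the same class in $K_0(\mathrm{Diff}(M))$, then they are stably isomorphic over every compact subset of $M$.
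\end{lemma}

\begin{proof}
Let $\mathbb W_n=\R[z^1,\ldots,z^n]\langle\partial_{z^1},\ldots,\partial_{z^n}\rangle$ be the Weyl algebra, and put $R=C^\infty(M)\otimes_\R\mathbb W_n$. Taylor expansion defines a ring homomorphism $\mathrm{Diff}(M)\to R((\varepsilon))$,
$$
f\mapsto\sum_\gamma\frac{\varepsilon^{|\gamma|}}{\gamma!}\,\partial_x^\gamma f\otimes z^\gamma,\qquad\partial_{x^i}\mapsto\varepsilon^{-1}\partial_{z^i}.
$$
It maps $C^\infty(M)$ to $R[[\varepsilon]]$, and modulo $\varepsilon$ it is the obvious inclusion. Since $K_0(R[[\varepsilon]])=K_0(R)$, the two bundles have the same class in $K_0(R((\varepsilon)))$.

The map $K_0(R)\to K_0(R((\varepsilon)))$ is injective, by the standard argument from the fundamental theorem of $K$-theory. Indeed, let $g\colon P_1((\varepsilon))\to P_2((\varepsilon))$ be an isomorphism, where $P_1$, $P_2$ are finitely generated projective $R$-modules. After multiplying $g$ by a power of $\varepsilon$, we have
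$$
\varepsilon^kP_2[[\varepsilon]]\subset gP_1[[\varepsilon]]\subset P_2[[\varepsilon]].
$$
The second inclusion splits over $R$. So $P_3=P_2[[\varepsilon]]/gP_1[[\varepsilon]]$ is finitely generated and projective over $R$, and $\varepsilon$ acts on it by a nilpotent endomorphism $\rho$. It is also the cokernel of the injective endomorphism $\varepsilon-\rho$ of $P_3[[\varepsilon]]$. Schanuel's lemma and reduction modulo $\varepsilon$ give $P_1\oplus P_3\cong P_2\oplus P_3$.

Thus the bundles have the same class in $KH_0(R)$. For any $\R$-algebra $R'$, the formulas $z\mapsto\zeta$, $\partial_z\mapsto\zeta^{-1}\nu$ define a homomorphism
$$
R'\otimes\mathbb W_1\to R'[\nu]\rtimes_\sigma\mathbb Z,\qquad \nu\zeta=\zeta(\nu+1),
$$
where $\zeta$ is the generator of $\mathbb Z$. The shift $\sigma$ fixes $R'$, so by (K1) it acts trivially on $KH_0(R'[\nu])=KH_0(R')$. By (K2), the map $KH_0(R')\to KH_0(R'\otimes\mathbb W_1)$ is injective. Applying this $n$ times, we see that the bundles have the same class in $KH_0(C^\infty(M))$. It remains to use (K3).
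\end{proof}

Let $X$ be a circle or an open subset of a Euclidean space. Let $G\to X$ be a Euclidean vector bundle of rank $m$ whose complexification has a unitary trivialization $\alpha+i\beta$. Here $\alpha,\beta\colon X\times\R^m\to G$ are real bundle maps. Equivalently, $G$ is a Lagrangian subbundle of $X\times\mathbb C^m$. On $M=X\times\R^2$, with coordinates $x,y$ on $\R^2$, consider the linear system
\begin{equation}\label{EG}
\cE_G\colon\qquad\alpha\,(u_{xy}-u)+\beta\,u_{xx}=0,\qquad u=(u^1,\ldots,u^m).
\end{equation}

\begin{theorem}\label{nonvar}
The system $\cE_G$ is regular and has a nondegenerate internal Lagrangian $\cL_G$. Moreover,\\
1) each point of $X$ has a neighborhood $X'$ such that $\cL_G$ is realizable over $X'\times\R^2$;\\
2) if $G$ is not stably trivial over some compact subset of $X$, then $\cE_G$ is not variational. In particular, $w(\cL_G)\neq0$.
\end{theorem}

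\begin{proof}
Put $a=D_xD_y-1$ and $b=D_x^2$. The linearization of~\eqref{EG} is $\ell=\alpha a+\beta b$. Its principal symbol at the covector $d(x+cy)$ is $c\alpha+\beta$. The determinant is a nonzero polynomial in $c$, since $-i\alpha+\beta=-i(\alpha+i\beta)$ is invertible.

So each point of $X$ has a neighborhood $X'$ and a real $c$ such that, over $X'\times\R^2$, the system is in Kovalevskaya form with respect to $t=x+cy$. Therefore the prolonged equations cut out vector subbundles of the jet bundles transversally, and these subbundles project onto each other. This proves regularity. It also shows that the symbols of $\ell$ and $\ell^*$ are invertible at a generic covector over every point. Hence $\ell$ and $\ell^*$ are injective.

Put $A=\alpha^Tb-\beta^Ta$. The operators $a,b$ are self-adjoint and commute with each other and with $\alpha,\beta$. So the maps in~\eqref{seq} are
$$
i=O\binom ab,\qquad j=(b,\,-a)\,O^T,\qquad O=\begin{pmatrix}\alpha&\beta\\ -\beta&\alpha\end{pmatrix}.
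$$
The matrix $O$ is orthogonal. Thus $ji=0$, which says that $A\ell$ is self-adjoint. The sequence~\eqref{seq} is isomorphic to a sum of Koszul complexes of the pair $a,b$. It is exact, because
$$
b\,D_y^2-a\,(D_xD_y+1)=1 .
$$
Hence $(\ell,A)$ is a formation. The Lagrangian $L=\frac12\langle u,A\ell u\rangle\,\vol$ is globally defined, and $\Eu(L)=A(\ell u)$. By Lemma~\ref{hess}, it produces a nondegenerate internal Lagrangian $\cL_G$. Assertion 1) follows from Theorem~\ref{time}.

Suppose that $\cE_G$ is variational. By Theorem~\ref{main}, $\cM\cong\coker h$ for a self-adjoint square matrix $h$. We have $\ker h=\cM^*=\ker\ell=0$. So both $h$ and $\ell^*$ give projective resolutions of $\cM$. By Schanuel's lemma, $G$ and the trivial bundle of rank $m$ have the same class in $K_0(\cD)$. Restriction to the solution $u=0$ is a ring homomorphism $\cD\to\mathrm{Diff}(M)$. By Lemma~\ref{ktheory}, $G$ is stably trivial over every compact subset.
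\end{proof}

\section{Discussion}\label{Dis}

Theorems~\ref{main} and~\ref{nonvar} show that an equation contains the information about its action on three levels. An internal Lagrangian gives a Lagrangian for some consequences of the system. Nondegeneracy and the vanishing of $w$ are exactly what is needed to complete it to an action. By Theorem~\ref{time}, the last condition can fail only when the system has no Cauchy problem with respect to a global time.

We have not computed the group $W(\cE)$. The systems $\cE_G$ are indexed by maps from $X$ to the Lagrangian Grassmannian $U(m)/O(m)$, and $w(\cL_G)$ behaves like a Maslov class. This suggests that $W(\cE)$ is the group $KO^1(\cE)$ of stable homotopy classes of such maps. We do not prove this: Lemma~\ref{ktheory} detects only the stable class of the bundle $G$. Also, the action in Theorem~\ref{main} need not inherit the symmetries of the system. The existence of a covariant action calls for an equivariant version of $W(\cE)$.

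\subsection{Two examples}

Let $X=\R/\pi\mathbb Z$, and let $G$ be the line bundle spanned by $e^{is}$ in $X\times\mathbb C$. Then~\eqref{EG} is the equation~\eqref{scalar}. Its left-hand side changes sign after one turn, and so does the multiplier
$$
A=\cos s\,D_x^2-\sin s\,(D_xD_y-1).
$$
Their product gives the global Lagrangian of Theorem~\ref{nonvar}. The bundle $G$ is the M\"obius bundle, so the equation is not variational. Geometrically, one characteristic direction stays fixed, while the other makes a full turn in the projective line. Every noncharacteristic direction is eventually swept out.

Now let $X$ be a tubular neighborhood of $\R P^2$ in $\R^4$, let $\gamma$ be the nontrivial line bundle over it, and put $G=\gamma\oplus\gamma$. The bundle $G\otimes\mathbb C$ is trivial, since $X$ retracts to a $2$-complex and $c_1(G\otimes\mathbb C)=0$ in $H^2(X;\mathbb Z)=\mathbb Z/2$. But $w_2(G)\neq0$. So $\cE_G$ is a system of two second-order linear equations for two unknowns that has a global nondegenerate internal Lagrangian and local actions, but is not variational. It retracts to $\R P^2$, and hence $H^i_{dR}(\cE_G)=0$ for all $i>0$. Thus the obstruction is present even under the topological assumption made in~\cite{Khavk,Dru}.

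\end{document}
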